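\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[left=1.1in,right=1.1in,bottom=1in,top=1in,a4paper]{geometry}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}

\title{All Nonlocal Symmetries of the KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rasin and Schiff observed that the known symmetries of the KdV equation
can be obtained by expanding 4 generating symmetries. We prove that there
are no others. Every symmetry that depends analytically on finitely many
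potentials or pseudopotentials, of any kind and any order, is a unique
finite linear combination of the expansion coefficients of the 4
generating symmetries. We then determine the full Lie algebra of
symmetries of the equation extended by the potentials that occur in these
coefficients. It is the semidirect sum of the rational vector fields in
the spectral parameter with a restricted product of $sl(2)$ loop algebras,
one for each finite value of the parameter, and an abelian algebra at
infinity. The three commutator algebras of Rasin and Schiff come from
different choices of representatives in this one algebra. We show that no
choice of representatives for all the symmetries is closed under
commutators.
\end{abstract}

\section{Introduction}

The list of symmetries of the Korteweg-de Vries (KdV) equation has been
extended many times. The hierarchy of local symmetries \cite{Olver} was
followed by the additional symmetries \cite{OS,Khor}, which involve
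potentials of conservation laws, and by hierarchies involving solutions of
the Lax pair \cite{GH,Guthrie,Lou}. The latter are now much studied as
negative flows \cite{Adler}. Each extension came from admitting a new kind
of nonlocal variable, so it is natural to ask whether the process has
come to an end.

Rasin and Schiff \cite{RS} collected the known symmetries into 4 generating
symmetries $Q,R,S,T$, depending on a spectral parameter. Rasin \cite{Ra}
then solved the determining equation for characteristics depending on
$x,t,u,u_x,u_t$, on two eigenfunctions at one value of the parameter, and
on first derivatives of these eigenfunctions. He found no further
generating symmetry, and suggested that the list is probably complete.
The question we address is: {\em is every nonlocal symmetry of KdV, whatever
nonlocal variables it involves, obtained from $Q,R,S,T$?}

The theory of coverings of Krasil'shchik and Vinogradov \cite{KV} gives
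this question a precise meaning. The classification results we know of for
nonlocal symmetries of Lax integrable equations fix a covering, or an
ansatz, or both. Examples are \cite{Ra}, the description in \cite{BBKM} of
the polynomial symmetries in one covering of the Gibbons-Tsarev equation,
and the classification in \cite{Zhang} of a particular type of ordinary
differential equation compatible with linearized KdV. Igonin \cite{Ig}
described the finite dimensional coverings of KdV by actions of
$sl(2,\C[\lambda])$ and nilpotent algebras. This suggests that no
essentially new nonlocal variables exist, but it does not say which
functions of them are symmetries. We do not use this description.

In section 2 we state the main theorem, which answers the question
affirmatively for every finite dimensional analytic covering. The proof
occupies the next three sections. In section 3 we attach to any nonlocal
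symmetry a pseudodifferential operator, its linearization, and show that
it is weakly nonlocal in the sense of Maltsev and Novikov \cite{MN}. This
is a nonlocal version of the formal symmetry method of Ibragimov and Shabat
\cite{IS}. In section 4 we find all weakly nonlocal recursion operators,
allowing nonlocal coefficients. In section 5 we deduce that some polynomial
in the standard recursion operator maps the given symmetry to a combination
of standard and additional symmetries, and the theorem follows.

The second theme of \cite{RS} is that commutators of nonlocal symmetries
depend on choices; three choices are studied there. In section 6 we use
the main theorem to find all possible choices and the Lie algebra that they
form. Section 7 lists some open questions.

\section{The components of the 4 symmetries}

We use the normalization of \cite{RS} for the potential KdV equation (pKdV),
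\begin{equation}
u_t=\tfrac32u_x^2+\tfrac14u_{xxx}\ . \label{pKdV}
\end{equation}

\head{Notation:} We write $D=\partial_x$, $v=u_x$, $u_j=D^ju$, and
$$
B=\tfrac14D^3+3vD\ ,\qquad \cK=\tfrac14D^3+2vD+v_x\ ,\qquad
\Lambda=D^{-1}\cK=\tfrac14D^2+2v-D^{-1}v_x\ .
$$
A symmetry is a solution of $\eta_t=B\eta$. The operator $\Lambda$ is the
standard recursion operator, and satisfies $\Lambda_t=[B,\Lambda]$
\cite{Olver}.

\medskip
A {\em covering} of pKdV is a system
\begin{equation}
y_x=X(x,t,u,\ldots,u_m,y)\ ,\qquad y_t=\hat X(x,t,u,\ldots,u_m,y)\ ,\qquad
y=(y^1,\ldots,y^N)\ , \label{cov}
\end{equation}
which is compatible by virtue of (\ref{pKdV}). Here $m$ and $N$ are
arbitrary, and $X,\hat X$ are holomorphic near some point. Let $F$ be the
field of germs at that point of meromorphic functions of finitely many of
the variables $x,t,y^i,u_j$. (If $X,\hat X$ are rational we may use rational
functions instead.) The total derivatives $D,\partial_t$ are commuting
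derivations of $F$. A {\em nonlocal symmetry} is a symmetry $\eta\in F$. In
the theory of coverings it is also called a shadow.

To compare $\eta$ with $Q,R,S,T$ we must adjoin further potentials to $F$.
It is convenient to adjoin them all at once. By a theorem of Kolchin
\cite{Kolchin}, any differential field of characteristic zero has an
extension $\cU$ which is differentially closed: a finite system of
algebraic differential equations and inequations over $\cU$ that is
solvable in an extension of $\cU$ is solvable in $\cU$. Moreover $\cU$ can be
chosen so that its constants are algebraic over those of the original
field. We fix a differentially closed $\cU\supset F$ and put
$$
k=\{c\in\cU:c_x=0\}\ ,\qquad \cC=\{c\in k:c_t=0\}\ ,\qquad
\cS=\{\eta\in\cU:\eta_t=B\eta\}\ .
$$
The field of constants $\cC$ is algebraically closed. If the covering has
no nonconstant first integrals we can take $\cC=\C$. Two simple facts will
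be used repeatedly.
\begin{itemize}
\item[(F1)] {\em $x,u,u_1,\ldots$ are algebraically independent over $k$.}
The kernel of $D$ in $\C(x,t,u,u_1,\ldots)$ is $\C(t)$, so distinct monomials
in $x,u,u_1,\ldots$ have nonzero Wronskian.
\item[(F2)] {\em Symmetries that are linearly independent over $\cC$ are
linearly independent over $k$.} To see this, apply $\partial_t-B$ to a
shortest relation in which one coefficient is $1$.
\end{itemize}

We now recall the generating symmetries, using $w=e^z$, where $z$ is the
potential of \cite{RS}. The system
\begin{equation}
\frac{w_{xxx}}{w_x}-\frac32\frac{w_{xx}^2}{w_x^2}=4v-2\lambda\ ,\qquad
w_t=(\lambda+v)w_x \label{w}
\end{equation}
is compatible. By theorems 1 and 4 of \cite{RS},
$$
Q=\frac{w}{w_x}\ ,\qquad R=\frac{w_\lambda}{w_x}-\frac32t\ ,\qquad
S=\frac{w^2}{w_x}\ ,\qquad T=\frac1{w_x}
$$
are symmetries, and, with $r_0=x+3tv$,
\begin{equation}
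(\cK-\lambda D)Q=(\cK-\lambda D)S=(\cK-\lambda D)T=0\ ,\qquad
(\cK-\lambda D)R=-\tfrac12r_{0,x}\ . \label{eig}
\end{equation}

For each $\alpha\in\cC$ choose a solution $w\in\cU[[\lambda-\alpha]]$ of
(\ref{w}) with $w_x$ invertible. This can be done order by order. For
$Z=Q,R,S,T$ write $Z=\sum_{n\ge0}Z_n(\alpha)(\lambda-\alpha)^n$. Then
\begin{equation}
(\cK-\alpha D)Z_n(\alpha)=DZ_{n-1}(\alpha)\ ,\qquad
Q_{-1}=S_{-1}=T_{-1}=0\ ,\quad R_{-1}=-\tfrac12r_0\ . \label{recfin}
\end{equation}
At $\lambda=\infty$ put $\kappa=2\lambda^{1/2}$. As in \cite[section 4.1]{RS}
there is a formal solution
\begin{equation}
z=\kappa x+\tfrac14\kappa^3t+\sum_{n\ge0}J_n\kappa^{-2n-1}\ ,\qquad J_0=-4u\ .
\label{z}
\end{equation}
The $\rho_n=J_{n,x}$ are polynomials in $v,v_x,\ldots$, the standard
conserved densities, and we choose their potentials $J_n$ in $\cU$. The
corresponding expansions are $Q=\frac12\sum_{n\ge0}q_n\lambda^{-n-1/2}$ and
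$R=\frac12\sum_{n\ge0}r_n\lambda^{-n-1}$, with
\begin{equation}
\cK q_n=Dq_{n+1}\ ,\qquad \cK r_n=Dr_{n+1}\ . \label{recinf}
\end{equation}
The $r_n$ are the additional symmetries. The standard symmetries $q_n$ are
polynomials in $v,v_x,\ldots$, with $q_0=1$ and $q_n=4^{1-n}u_{2n-1}+\ldots$
for $n\ge1$. By (F1) the $q_n$ are linearly independent over $k$, and so are
the $Dq_n$ with $n\ge1$. We call
\begin{equation}
q_n\ ,\ r_n\ ,\ Q_n(\alpha)\ ,\ R_n(\alpha)\ ,\ S_n(\alpha)\ ,\ T_n(\alpha)
\qquad(n\ge0,\ \alpha\in\cC) \label{comp}
\end{equation}
the {\em components} of the 4 symmetries. Each involves only finitely many
nonlocal variables.

\head{Theorem 1:} The components (\ref{comp}) are linearly independent over
$\cC$. Every nonlocal symmetry of pKdV, in any covering (\ref{cov}), is a
finite linear combination of them with coefficients in $\cC$.

\medskip\noindent The proof is completed in section 5.

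\head{Notes:}
\newline 1. The theorem also classifies the nonlocal symmetries $\sigma$ of
the KdV equation $v_t=3vv_x+\frac14v_{xxx}$. Adjoining $u$, and a variable
$\eta$ with $\eta_x=\sigma$, $\eta_t=\frac14\sigma_{xx}+3v\sigma$, we see that
$\sigma$ is a combination of $x$-derivatives of components.
\newline 2. Consider an ordinary differential equation in $x$ for $\eta$,
solved for the highest derivative and compatible with $\eta_t=B\eta$. This
is a generalized invariant manifold \cite{HKP}. It is a covering with
$y=(\eta,\eta_x,\ldots)$, so the theorem applies to it, whatever its order
and whether or not it is linear.
\newline 3. The theorem applies to any union of coverings of the form
(\ref{cov}), but some finiteness assumption is necessary. If $\eta$ and all
its $x$-derivatives are adjoined as free variables, then $\eta$ satisfies no
ordinary differential equation, and is not a combination of components.

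\section{Linearizations}

We work with pseudodifferential operators $L=\sum_{j\le d}l_jD^j$ over
$\cU$. The differential part is $L_+$, and $L_-=L-L_+$. The operator $L$ is
{\em weakly nonlocal} if $L_-$ is a finite sum $\sum a_iD^{-1}b_i$. We then
define its {\em tail} to be
$$
\tau(L)=\sum a_i\otimes b_i\ \in\ \cU\otimes_k\cU\ .
$$
The coefficients of $L_-$ are $\pm\sum_ia_iD^j(b_i)$. So, by the Wronskian
criterion, $L_-$ and $\tau(L)$ determine each other. If $E$ is a differential
operator with formal adjoint $E^\dagger$, then
\begin{gather*}
(E\,aD^{-1}b)_-=E(a)D^{-1}b\ ,\qquad (aD^{-1}b\,E)_-=aD^{-1}E^\dagger(b)\ ,\\
aD^{-1}h_xD^{-1}b=ahD^{-1}b-aD^{-1}hb\ .
\end{gather*}
Since $D$ maps $\cU$ onto $\cU$, these standard rules show that weakly nonlocal
operators form a ring.

A {\em linearization} of a symmetry $\eta\in\cS$ is a weakly nonlocal operator
$L$ such that
\begin{equation}
L_t-[B,L]=3\eta_xD\ . \label{lin}
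\end{equation}
The next theorem is the only place in the proof of theorem 1 where the
covering is used.

\head{Theorem 2:} Every nonlocal symmetry has a linearization.

\head{Proof:} We extend the Fr\'echet derivative to $f\in F$ by
$$
f_*=\sum_jf_{u_j}D^j+\sum_if_{y^i}\,y^i_*\ ,\qquad
y_*=(D-X_y)^{-1}\sum_jX_{u_j}D^j\ ,
$$
where $X_y$ is the Jacobian matrix. There is an invertible matrix $\Phi$ over
$\cU$ with $\Phi_x=X_y\Phi$, and $(D-X_y)^{-1}=\Phi D^{-1}\Phi^{-1}$. Thus $f_*$
is weakly nonlocal. Put
$$
\Delta_1(f)=(f_x)_*-Df_*\ ,\qquad \Delta_2(f)=(f_t)_*-(f_*)_t-f_*B\ .
$$
By the symmetry of second partial derivatives, both expressions obey the
chain rule $\Delta(f)=\sum_s(\partial f/\partial s)\Delta(s)$, where $s$ runs
over the coordinates $x,t,u_j,y^i$. By the definition of $y_*$, $\Delta_1$
vanishes on all the coordinates, and hence identically. It follows that
$\Delta_2(f_x)=D\Delta_2(f)$. Now $\Delta_2$ vanishes on $x,t,u$, and so on
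all the $u_j$. Therefore
$$
D\Delta_2(y)=\Delta_2(X)=X_y\Delta_2(y)\ .
$$
As $D-X_y$ is invertible, $\Delta_2(y)=0$, and $\Delta_2$ also vanishes
identically. Taking the Fr\'echet derivative of $\eta_t=B\eta$ now gives
(\ref{lin}) with $L=\eta_*$. $\bullet$

\medskip
The variation of $\Lambda$ under $u\to u+\epsilon\eta$ is
$A(\eta)=\eta_x+D^{-1}\eta_xD$. If $L$ is a linearization of $\eta$, we put
$$
M(\eta,L)=A(\eta)-[L,\Lambda]\ .
$$
This weakly nonlocal operator is the Lie derivative of $\Lambda$ along $\eta$.
Varying the identity $\Lambda_t=[B,\Lambda]$ gives
$A(\eta)_t-[B,A(\eta)]=[3\eta_xD,\Lambda]$. By (\ref{lin}), $[L,\Lambda]$
satisfies the same equation. So $M=M(\eta,L)$ is a recursion operator:
\begin{equation}
M_t=[B,M]\ . \label{rec}
\end{equation}

For $\eta\in\cS$, the identity $\Lambda_t=[B,\Lambda]$ shows that the system
$\tilde\eta_x=\cK\eta$, $\tilde\eta_t=(\frac14D^2+3v)\cK\eta$ is compatible.
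So there is a symmetry $\tilde\eta$ with $\tilde\eta_x=\cK\eta$, and it is
unique up to addition of a constant.

\head{Theorem 3:} Let $L$ be a linearization of $\eta$, and let
$\Gamma=\eta D+D^{-1}\eta_xD$. Then $\tilde L=\Lambda L+\Gamma$ is a
linearization of $\tilde\eta$, and $M(\tilde\eta,\tilde L)=\Lambda M(\eta,L)$.

\head{Proof:} The two assertions reduce to the identities
$$
\Gamma_t-[B,\Gamma]=3\tilde\eta_xD-3\Lambda\eta_xD\ ,\qquad
[\Gamma,\Lambda]=A(\tilde\eta)-\Lambda A(\eta)\ .
$$
(The second is the hereditary property of $\Lambda$ \cite{Fuchs}.) To check
them, multiply by $D$ on the left and by $D^{-1}$ on the right. The operators
$B,\Lambda,A(\eta),\Gamma$ become
$$
\tfrac14D^3+3Dv\ ,\qquad \tfrac14D^2+2v+v_xD^{-1}\ ,\qquad
2\eta_x+\eta_{xx}D^{-1}\ ,\qquad \eta D+2\eta_x\ .
$$
Both sides of the first identity become
$$
-\tfrac34\eta_xD^3-\tfrac94\eta_{xx}D^2
+\left(3v_x\eta-\tfrac32\eta_{xxx}\right)D+6v_x\eta_x+3v_{xx}\eta\ ,
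$$
and both sides of the second become
$$
-\tfrac12\eta_xD^2-\tfrac54\eta_{xx}D-\tfrac12\eta_{xxx}+2v_x\eta
+(2v_x\eta_x+v_{xx}\eta)D^{-1}-v_xD^{-1}\eta_x\ .\quad\bullet
$$

\section{Recursion operators}

The coefficients of $M(\eta,L)$ may depend on $x$, $t$ and arbitrary nonlocal
variables. In this generality (\ref{rec}) has many pseudodifferential
solutions that do not commute with $\Lambda$. None of them, however, is weakly
nonlocal.

\head{Theorem 4:} A weakly nonlocal operator $M$ over $\cU$ that satisfies
(\ref{rec}) is of the form $f(\Lambda)$, where $f\in\cC(\lambda)$ is a rational
function.

\head{Proof:}
\newline 1. {\em Dressing.} For the solution (\ref{z}) we have
$$
\kappa S=e^{\kappa x+\kappa^3t/4}\sum_{j\ge0}\omega_j\kappa^{-j}\ ,\qquad
\sum_{j\ge0}\omega_j\kappa^{-j}
=\frac{\kappa}{z_x}\exp\Big(\sum_{n\ge0}J_n\kappa^{-2n-1}\Big)\ .
$$
Let $W=\sum\omega_jD^{-j}=1+\ldots$. The equations $S_t=BS$ and
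$\cK S=\lambda S_x$ say that
$$
W_t=BW-\tfrac14WD^3\ ,\qquad \Lambda=\tfrac14WD^2W^{-1}\ .
$$
Hence $\bar M=W^{-1}MW=\sum\mu_jD^j$ satisfies $\bar M_t=\frac14[D^3,\bar M]$,
that is
$$
3\mu_{j,x}=4\mu_{j+2,t}-3\mu_{j+1,xx}-\mu_{j+2,xxx}\ .
$$
By descending induction, all the $\mu_j$ lie in $k[x]$. So the coefficients of
$M$ lie in the field $F_1=F_0(J_0,J_1,\ldots)$, where $F_0=k(x,v,v_x,\ldots)$.

\smallskip\noindent
2. {\em The $J_n$ are algebraically independent over $F_0$.} Varying the
first equation in (\ref{w}) gives
\begin{equation}
\delta z_x=-4Q\,\delta v+\left(Q(Q\,\delta z_x)_x\right)_x\ , \label{var}
\end{equation}
from which follows the classical formula $\delta\rho_n/\delta v=-4^{n+1}q_n$
\cite{GD}. The $q_n$ are independent over $k$, and the variational derivative
annihilates $D(F_0)$. So no nontrivial $k$-linear combination of the $J_n$ lies
in $F_0$. Ostrowski's theorem \cite{Ostr} states that if primitives of elements
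of a differential field, in an extension with the same constants, are
algebraically dependent over that field, then a nontrivial linear combination
of them with constant coefficients lies in the field. Applied to the
derivation $D$, it proves the claim.

\smallskip\noindent
3. {\em $\bar M$ has constant coefficients.} Let $M_-=\sum_{i=1}^ra_iD^{-1}b_i$.
There is a nonzero differential operator $G$ of order at most $r$ annihilating
all the $a_i$, and $(GM)_-=0$. In other words,
\begin{equation}
M_-\ ,\ (DM)_-\ ,\ \ldots\ ,\ (D^rM)_-\quad\mbox{are linearly dependent.}
\label{dep}
\end{equation}
These series have coefficients in $F_1$, so they are linearly dependent over
$F_1$, and we can choose $G$ with coefficients in $F_1$. The differential
operators $G$ and $GM$ involve only finitely many of the $J_n$. Thus all the
coefficients of $M=G^{-1}(GM)$ lie in one field $F_0(J_0,\ldots,J_m)$.

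Take $n>m$. By step 2, $\partial/\partial J_n$ is a well defined derivation of
$F_1$ over $F_0$, and it commutes with $D$. It annihilates $M$ and $\bar M$, and
$\partial W/\partial J_n=WD^{-2n-1}$. Therefore
$$
0=\frac{\partial M}{\partial J_n}=W\,[D^{-2n-1},\bar M]\,W^{-1}\ ,
$$
and $\bar M$ commutes with $D^{2n+1}$. If $j$ were the largest index with
$\mu_{j,x}\ne0$, then $[D^{2n+1},\bar M]$ would have leading term
$(2n+1)\mu_{j,x}D^{2n+j}$. So all the $\mu_j$ lie in $k$, and then $\bar M_t=0$.
Thus $\bar M=\varphi(D)$ for a Laurent series $\varphi$ over $\cC$, and
$M=\varphi(\Pi)$, where $\Pi=WDW^{-1}$. Since $\Pi=D+\ldots$ is a square root of
$4\Lambda$, its coefficients are polynomials in $v,v_x,\ldots$.

\smallskip\noindent
4. {\em $\varphi$ is rational and even.} Condition (\ref{dep}) says that all
minors of size $r+1$ of the matrix of coefficients vanish. By (F1) these are
identities in the polynomial ring $\cC[v,v_x,\ldots]$. So (\ref{dep}) survives
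the substitution
\begin{equation}
v\to c\ ,\qquad v_x,v_{xx},\ldots\to0\qquad(c\in\C)\ , \label{subs}
\end{equation}
which commutes with $D$ and takes $\Lambda$ to $\frac14D^2+2c$. It follows that
$\varphi\big(\sqrt{D^2+8c}\,\big)$ is a rational function of $D$ for every $c$.
Taking $c=0$ gives $\varphi(D)=f(D^2/4)+Dg(D^2/4)$ with $f,g$ rational. Taking
$c=1$ shows that $\sqrt{D^2+8}\;g(D^2/4+2)$ is rational, so $g=0$. $\bullet$

\head{Corollary:} If $\eta$ has a linearization $L$, then
$M(\eta,L)=f_\eta(\Lambda)$, where $f_\eta\in\cC(\lambda)$ is independent of $L$
and depends linearly on $\eta$. The symmetries $q_n,r_n$ have linearizations,
and
$$
f_{\tilde\eta}=\lambda f_\eta\ ,\qquad f_{q_n}=0\ ,\qquad f_{r_n}=2\lambda^n\ .
$$
In particular the $q_n$ and $r_n$ together are linearly independent over $\cC$.

\head{Proof:} Two linearizations of $\eta$ differ by a weakly nonlocal solution
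of (\ref{rec}), which commutes with $\Lambda$ by theorem 4. For $q_0$ we can
take $L=0$, giving $M=0$. For $r_0$ we can take $L=3tD$. Since
$A(r_0)=2+3t[D,\Lambda]$, this gives $M=2$. The rest follows from theorems 3
and 4, equation (\ref{recinf}) and the independence of the $q_n$. $\bullet$

\section{Completeness}

We first study the equation $M=0$ by looking at tails.

\head{Notation:} Let $\cQ$ be the $k$-span of the $q_n$. Fix a $k$-linear right
inverse $\int$ of $D$ on $\cU$, and define $k$-linear maps of $\cU$ by
$$
\Lambda_{\rm l}(a)=\tfrac14a_{xx}+2va-\textstyle\int(v_xa)\ ,\qquad
\Lambda_{\rm r}(b)=\tfrac14b_{xx}+2vb+v_x\textstyle\int b\ .
$$
From (\ref{recinf}), and noting that $1=q_0$ and $v_x=Dq_1$, we have
\begin{equation}
\Lambda_{\rm l}(q_n)\in q_{n+1}+kq_0\ ,\qquad
\Lambda_{\rm r}(Dq_n)\in Dq_{n+1}+k\,Dq_1\ . \label{shift}
\end{equation}
For weakly nonlocal $L$, the rules at the start of section 3 give
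\begin{equation}
\tau(\Lambda L)\in(\Lambda_{\rm l}\otimes{\rm id})\tau(L)+1\otimes\cU\ ,\qquad
\tau(L\Lambda)\in({\rm id}\otimes\Lambda_{\rm r})\tau(L)+\cU\otimes v_x\ .
\label{tails}
\end{equation}

\head{Theorem 5:} Let $\zeta\in\cU$, and let $L$ be a weakly nonlocal operator
with $[L,\Lambda]=A(\zeta)$.
\newline (a) There is a nonzero $P\in k[\lambda]$ such that
$(P(\Lambda_{\rm l})\otimes{\rm id})\tau(L)\in\cQ\otimes\cU$.
\newline (b) If $\tau(L)\in\cQ\otimes\cU$, then $\zeta\in\cQ$.

\head{Proof:} We have $\tau(A(\zeta))=-1\otimes\zeta_{xx}$. So by (\ref{tails})
there are $a,b\in\cU$ with
\begin{equation}
(\Lambda_{\rm l}\otimes{\rm id}-{\rm id}\otimes\Lambda_{\rm r})\,\tau(L)
=1\otimes b+a\otimes v_x\ . \label{inter}
\end{equation}

(a) Make $\cU$ a $k[\lambda]$-module, with $\lambda$ acting as
$\Lambda_{\rm l}$. By (\ref{shift}), $\cQ$ is a submodule. Let $\cT$ be the
submodule of elements that are sent into $\cQ$ by some nonzero polynomial.
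Write $\tau(L)=\sum a_i\otimes b_i$ with the $b_i$ independent over $k$. We must
show that all the $a_i$ lie in $\cT$.

Suppose not. The classes of $a$ and the $a_i$ in $\cU/\cT$ generate a torsion
free, and hence free, module of finite rank. So there is a homomorphism
$\theta$ from this module to $k[\lambda]$ for which
$$
\sum_i\theta(a_i)b_i=\sum_{j=0}^d\beta_j\lambda^j\ ,\qquad
\beta_j\in\cU\ ,\quad\beta_d\ne0\ .
$$
Applying $\theta$ to the first factor in (\ref{inter}) gives
$(\lambda-\Lambda_{\rm r})\sum\beta_j\lambda^j=\theta(a)\,Dq_1$. Thus
$\beta_d=c\,Dq_1$ with $0\ne c\in k$, and
$\beta_{j-1}\in\Lambda_{\rm r}(\beta_j)+k\,Dq_1$ for $0\le j\le d$, where
$\beta_{-1}=0$. By (\ref{shift}), $\beta_{-1}$ is the sum of $c\,Dq_{d+2}$ and a
$k$-linear combination of $Dq_1,\ldots,Dq_{d+1}$. This contradicts the
independence of the $Dq_n$.

(b) Let $\tau(L)=\sum_{i=0}^mq_i\otimes b_i$. Apply to the first factor in
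(\ref{inter}) a $k$-linear functional which is $1$ on $q_{m+1}$ and $0$ on
$q_0,\ldots,q_m$. This gives $b_m\in kv_x$. On the other hand, by (\ref{shift})
and (\ref{tails}), $\tau(\Lambda^{m+1})$ is $-q_m\otimes v_x$ plus terms whose
first factors are $q_i$ with $i<m$. So by subtracting a polynomial in $\Lambda$
with coefficients in $k$ we can remove the entire tail of $L$. We are left with
a differential operator $E$ such that $[E,\Lambda]=A(\zeta)$.

Consider the $k$-space of differential operators whose commutator with
$\Lambda$ has order at most $0$. It contains $E$. If such an operator has
leading term $eD^d$, the coefficient of $D^{d+1}$ in the commutator is
$-\frac12e_x$, so $e\in k$. The space contains the operators $(\Lambda^n)_+$,
$n\ge0$, of order $2n$. It also contains the $(q_n)_*$, $n\ge1$, of order $2n-1$,
because $[(q_n)_*,\Lambda]=A(q_n)$ by the corollary. So it is spanned by these
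operators. After changing $\zeta$ by an element of $\cQ$, we may therefore
assume that $E=h(\Lambda)_+$ with $h\in k[\lambda]$.

The tail of the equation $[E,\Lambda]=A(\zeta)$ is
$$
-E(1)\otimes v_x+1\otimes E^\dagger(v_x)=-1\otimes\zeta_{xx}\ ,
$$
so $E(1)\in k$. But $E(1)$ is an element of the polynomial ring
$k[v,v_x,\ldots]$, and the substitution (\ref{subs}) takes it to $h(2c)$. Hence
$h\in k$. Then $A(\zeta)=0$, so $\zeta_x=0$ and $\zeta\in\cQ$. $\bullet$

\head{Proof of theorem 1:} Let $\cH$ be the $\cC$-span of the $q_n$ and $r_n$,
and let $\cG$ be the $\cC$-span of all the components. By (\ref{recfin}) and
(\ref{recinf}), $\cS/\cH$ and $\cS/\cG$ are $\cC[\lambda]$-modules, with $\lambda$
acting by $\eta\mapsto\tilde\eta$.

\smallskip\noindent
1. {\em Independence.} The $q_n,r_n$ are independent by the corollary. In
$\cS/\cH$, multiplication by $\lambda-\alpha$ takes $Z_n(\alpha)$ to
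$Z_{n-1}(\alpha)$ for $n\ge1$, and annihilates $Z_0(\alpha)$. So a nontrivial
relation among the components, multiplied by a suitable polynomial, would give
$$
c_1Q_0(\alpha)+c_2R_0(\alpha)+c_3S_0(\alpha)+c_4T_0(\alpha)=\zeta\in\cH
$$
for a single $\alpha$, with the $c_i$ not all zero. Applying $\cK-\alpha D$ gives
$D(\tilde\zeta-\alpha\zeta)=-\frac12c_2Dr_0$, so $\tilde\zeta-\alpha\zeta$ is a
combination of $q_0$ and $r_0$. If $\zeta\ne0$, and $n$ is the largest index
occurring in $\zeta$, then $q_{n+1}$ or $r_{n+1}$ occurs in
$\tilde\zeta-\alpha\zeta$. Hence $\zeta=0$ and $c_2=0$. What remains is
$c_3w^2+c_1w+c_4=0$ at $\lambda=\alpha$, which is impossible because $w_x\ne0$.

\smallskip\noindent
2. {\em The module $\cS/\cG$ has no torsion.} Since $\cC$ is algebraically
closed, it is enough to show that if $\zeta\in\cS$ and
$(\cK-\alpha D)\zeta\in D\cG$, then $\zeta\in\cG$. The space $(\cK-\alpha D)\cG$
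contains $DZ_n(\alpha)$ and $Dr_0$ by (\ref{recfin}), and $Dq_0=0$. It also
contains
$$
D(q_{n+1}-\alpha q_n)\ ,\qquad D(r_{n+1}-\alpha r_n)\ ,\qquad
D\big((\beta-\alpha)Z_n(\beta)+Z_{n-1}(\beta)\big)\ .
$$
By induction on $n$ it contains all of $D\cG$. So we may assume that
$(\cK-\alpha D)\zeta=0$. This equation has order three, so
$\zeta,Q_0(\alpha),S_0(\alpha),T_0(\alpha)$ are dependent over $k$. By (F2) and
step 1, $\zeta$ is a $\cC$-linear combination of the last three.

\smallskip\noindent
3. {\em The class of a nonlocal symmetry $\eta$ is a torsion element.} By
theorem 2 and the corollary, $f_\eta=f_1/f_2$ for polynomials $f_1,f_2$ with
$f_2\ne0$. Since $f_{r_n}=2\lambda^n$, the class $f_2\eta\in\cS/\cH$ has a
representative $\zeta_0$, with a linearization $L_0$, such that $f_{\zeta_0}=0$.
Define $\zeta_{j+1}=\tilde\zeta_j$ and $L_{j+1}=\tilde L_j$ by theorem 3. Then
$[L_j,\Lambda]=A(\zeta_j)$. The operator $\Gamma$ of that theorem has its tail in
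$1\otimes\cU$, so (\ref{tails}) gives
$$
\tau(L_j)\in(\Lambda_{\rm l}^j\otimes{\rm id})\tau(L_0)+\cQ\otimes\cU\ .
$$
Let $P=\sum p_j\lambda^j$ be the polynomial given by theorem 5(a) for $L_0$.
Theorem 5(b) applies to $\zeta=\sum p_j\zeta_j$ and $L=\sum p_jL_j$, and shows
that
$$
\sum p_j\zeta_j=\sum c_nq_n\ ,\qquad p_j,c_n\in k\ .
$$
By (F2) this relation holds in $k\otimes_\cC\cS$. Apply to its coefficients a
$\cC$-linear functional on $k$ that is nonzero on some $p_j$. We obtain a
nonzero polynomial over $\cC$ which annihilates the class of $\zeta_0$. So the
class of $\eta$ is a torsion element of $\cS/\cH$, and hence of $\cS/\cG$. By
step 2, $\eta\in\cG$. $\bullet$

\section{Commutator computations}

A commutator of nonlocal symmetries is defined only after their actions on the
potentials have been specified. We now consider all such actions together. Let
$\cE$ be the field of rational functions of $x,t$, the $u_j$, the $J_n$ with
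$n\ge1$, and the Taylor coefficients of $w,w_x,w_{xx}$ at every $\alpha\in\C$.
All these are taken as independent variables, and $D,\partial_t$ are defined by
(\ref{pKdV}), (\ref{w}) and (\ref{z}). Each element of $\cE$ belongs to a
covering of the form (\ref{cov}). An {\em extended symmetry} is a derivation
$\delta$ of $\cE$ over $\C(x,t)$ that commutes with $D$ and $\partial_t$.
Extended symmetries form a Lie algebra.

\head{Notation:} Let $\g$ be the set of collections
$\xi=\big(f,(a_\alpha)_{\alpha\in\C},a_\infty\big)$, where
\begin{itemize}
\item $f\in\C(\lambda)$;
\item $a_\alpha=a_\alpha^+w^2+a_\alpha^0w+a_\alpha^-$ has coefficients in
$\C((\lambda-\alpha))$, and for all but finitely many $\alpha$ these have no pole;
\item $a_\infty\in\lambda^{1/2}\C((\lambda^{-1}))$.
\end{itemize}
We give $\g$ the bracket of the vector fields
$f\partial_\lambda+a_\alpha\partial_w$ and
$f\partial_\lambda+a_\infty\partial_z$. If $\mathbb A$ is the restricted
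product of the fields $\C((\lambda-\alpha))$, the ring of finite adeles of
$\C(\lambda)$, then
$$
\g\ \cong\ \C(\lambda)\partial_\lambda\ \ltimes\
\Big(sl(2,\mathbb A)\oplus\lambda^{1/2}\C((\lambda^{-1}))\Big)\ .
$$
Let $\g_+$ be the subalgebra in which $f=0$, no $a_\alpha$ has a pole, and
$a_\infty=O(\lambda^{-3/2})$. For $\xi\in\g$ we define a Laurent series at each
point $p\in\C\cup\{\infty\}$, using the expansions of $Q,R,S,T$ at that point:
$$
G_\alpha=a_\alpha^+S+a_\alpha^0Q+a_\alpha^-T-fR\ ,\qquad
G_\infty=a_\infty Q-fR\ .
$$
Let $H\in\cE(\lambda)$ be the sum of the principal parts of the $G_\alpha$ and
the polynomial part of $G_\infty$.

\head{Theorem 6:} For each $\xi\in\g$ there is an extended symmetry
$\delta_\xi$ given by
\begin{equation}
\delta_\xi u=\sum_p\mathop{\rm res}_pG_p\,d\lambda\ ,\qquad
\delta_\xi w=(G_\alpha-H)w_x\ \mbox{ at }\alpha\ ,\qquad
\delta_\xi z=(G_\infty-H)z_x\ \mbox{ at }\infty\ . \label{act}
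\end{equation}
The map $\xi\mapsto\delta_\xi$ is an isomorphism of $\g$ onto the Lie algebra of
all extended symmetries, and $\delta_\xi u=0$ if and only if $\xi\in\g_+$.

\head{Proof:}
\newline 1. {\em Existence.} Write $\delta u=\eta$, $\delta w=Y_\alpha w_x$ at
$\alpha$, and $\delta z=Y_\infty z_x$ at $\infty$. Here $Y_\alpha$ must be a
Taylor series. By (\ref{z}), $Y_\infty$ must be a series in $\lambda^{-1}$ of the
form $-\eta\lambda^{-1}+O(\lambda^{-2})$. Linearizing (\ref{w}) gives
$(\cK-\lambda D)Y=\eta_x$ and $Y_t=(\lambda+v)Y_x-v_xY+\eta_x$. So the extended
symmetries correspond to the solutions of
\begin{equation}
(\cK-\lambda D)Y_p=\eta_x\ ,\qquad Y_{p,t}=BY_p\qquad\mbox{for all }p\ .
\label{Y}
\end{equation}
(At $\infty$ the second equation includes $\eta_t=B\eta$. The first is
(\ref{var}), which determines the series $\delta z_x$ uniquely, and so is
equivalent to $(\delta J_n)_x=\delta\rho_n$ for all $n$.)

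The series $Y_p=G_p-H$ have the required form, with $\eta$ the sum of residues
in (\ref{act}). Their coefficients are symmetries, so the second equation in
(\ref{Y}) holds. By (\ref{eig}), all the series $(\cK-\lambda D)Y_p$ are
expansions of the one rational function $\frac12fr_{0,x}-(\cK-\lambda D)H$. This
function thus has no finite poles, and its value at $\infty$ is $\eta_x$. So it
is equal to $\eta_x$.

\smallskip\noindent
2. {\em Commutators.} For $\xi_1,\xi_2\in\g$, equation (\ref{act}) at a finite
point reads
$$
\delta_iw=V_iw_x+a_i(\lambda,w)-f_iw_\lambda\ ,\qquad V_i=\tfrac32tf_i-H_i\ .
$$
At $\infty$ it has the same form with $z$ in place of $w$. The rational function
$V_i$ is the same at all points. In the commutator the second derivatives of $w$
cancel, leaving
$$
[\delta_1,\delta_2]w=Vw_x
+\big(a_1a_{2,w}-a_2a_{1,w}+f_1a_{2,\lambda}-f_2a_{1,\lambda}\big)
-\big(f_1f_{2,\lambda}-f_2f_{1,\lambda}\big)w_\lambda\ ,
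$$
where
$V=\delta_1V_2-\delta_2V_1+V_2V_{1,x}-V_1V_{2,x}+f_1V_{2,\lambda}-f_2V_{1,\lambda}$.
The expressions in brackets are the entries of $[\xi_1,\xi_2]$. So for the
extended symmetry $[\delta_1,\delta_2]-\delta_{[\xi_1,\xi_2]}$, all the $Y_p$ are
expansions of one rational function, whose poles can only lie in
$\C\cup\{\infty\}$. It has no finite poles and vanishes at $\infty$, so it is
zero.

\smallskip\noindent
3. {\em Injectivity.} If $\xi$ has a single nonzero entry, the residue formula
gives
\begin{equation}
\begin{array}{c|c}
\mbox{nonzero entry of }\xi & \delta_\xi u\\ \hline
a_\infty=-2\lambda^{n-1/2} & q_n\\
f=2\lambda^n & r_n\\
f=-(\lambda-\alpha)^{-n-1} & R_n(\alpha)\\
a_\alpha^0,\ a_\alpha^+\mbox{ or }a_\alpha^-=(\lambda-\alpha)^{-n-1}
& Q_n(\alpha),\ S_n(\alpha)\mbox{ or }T_n(\alpha)
\end{array} \label{table}
\end{equation}
for $n\ge0$. These elements form a basis of a complement of $\g_+$, and
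$\delta_\xi u=0$ on $\g_+$. By the independence statement in theorem 1,
$\delta_\xi u=0$ only on $\g_+$. For $\xi\in\g_+$ we have $H=0$, so
$\delta_\xi w=a_\alpha$ and $\delta_\xi z=a_\infty$. These vanish only if $\xi=0$.

\smallskip\noindent
4. {\em The only constants in $\cE$ are complex numbers.} Embed $\cE$ in a
differentially closed field. Variation of constants gives
$$
(\cK-\lambda D)^{-1}=2SD^{-1}T-4QD^{-1}Q+2TD^{-1}S\ .
$$
In the notation of theorem 2, $w_*=w_x(\cK-\lambda D)^{-1}D$ and
$(J_n)_*=D^{-1}(\rho_n)_*$. Hence
$$
\tau(w_*)=-2\big(w^2\otimes T_x-2w\otimes Q_x+1\otimes S_x\big)\ ,\qquad
\tau\big((J_n)_*\big)=4^{n+1}\otimes Dq_n\ ,
$$
where the first formula is to be expanded in powers of $\lambda-\alpha$.

Let $c\in\cE$ be a constant. For some $m$ it is a function of the local
variables and of variables $y^i$ consisting of $J_1,\ldots,J_m$ and the Taylor
coefficients of $w,w_x,w_{xx}$, up to order $m$, at finitely many points
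$\alpha$. We have $\tau(y^i_*)=\sum_j\Phi_{ij}\otimes b_j$, where the $b_j$ are the
$x$-derivatives of $q_1,\ldots,q_m$ and of the corresponding
$Q_n(\alpha),S_n(\alpha),T_n(\alpha)$. The square matrix $\Phi$ is block
triangular. Its diagonal blocks are nonzero numbers or, up to scaling of columns,
Wronskian matrices of $w^2,w,1$ at $\lambda=\alpha$. So $\Phi$ is invertible. The
$b_j$ are independent over $k$, by theorem 1 and (F2). Now $Dc_*=(c_x)_*=0$, so
$c_*=0$, and taking tails gives $\sum_ic_{y^i}\Phi_{ij}=0$ for all $j$. Thus $c$
depends only on local variables, and $c\in\C$.

\smallskip\noindent
5. {\em Surjectivity.} By step 4 we can choose $\cU\supset\cE$ with $\cC=\C$. If
$\delta$ is an extended symmetry, $\delta u$ is a nonlocal symmetry. By theorem 1
and (\ref{table}), after subtracting some $\delta_\xi$ we may assume $\delta u=0$.
The system (\ref{Y}) is then homogeneous. The first nonzero coefficient of
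$Y_\alpha$ is a symmetry annihilated by $\cK-\alpha D$, and so is a constant
combination of $Q_0(\alpha),S_0(\alpha),T_0(\alpha)$. Proceeding order by order we
get $Y_\alpha=a^+_\alpha S+a^0_\alpha Q+a^-_\alpha T$ with coefficients in
$\C[[\lambda-\alpha]]$. Similarly, the first nonzero coefficient of
$Y_\infty=O(\lambda^{-2})$ is a symmetry annihilated by $D$, and so a constant.
We get $Y_\infty=a_\infty Q$ with $a_\infty\in\lambda^{-3/2}\C[[\lambda^{-1}]]$.
Thus $\delta$ comes from an element of $\g_+$. $\bullet$

\medskip
Theorem 6 identifies the space of nonlocal symmetries with $\g/\g_+$. To define
their commutators one chooses a representative in $\g$ for each of them. The
result depends on the choice because $\g_+$ is not an ideal. One might hope for
a preferred choice, in which the representatives span a subalgebra. There is
none.

\head{Corollary:} There is no Lie algebra of extended symmetries on which
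$\delta\mapsto\delta u$ is injective and has both $q_0=1$ and $r_0=x+3tu_x$ in its
image.

\head{Proof:} A representative of $r_0$ has $f=2$. A representative of $q_0$ has
$f=0$ and $a_\infty=-2\lambda^{-1/2}+O(\lambda^{-3/2})$. In neither does any
$a_\alpha$ have a pole. So their bracket lies in $\g_+$ and has
$a_\infty=2\lambda^{-3/2}+O(\lambda^{-5/2})$. It is nonzero, and it annihilates
$u$. $\bullet$

\head{Notes:}
\newline 1. In all three algebras of \cite{RS}, $R(\beta)$ is represented by
$f=-1/(\lambda-\beta)$. In the first, $Q(\beta),S(\beta),T(\beta)$ are represented
by putting $a^0_\alpha,a^+_\alpha,a^-_\alpha$ respectively equal to
$1/(\lambda-\beta)$ for $\alpha=\beta$, and to zero for other $\alpha$. In the
second, the expansion of $1/(\lambda-\beta)$ is used at every finite $\alpha$. In
the third, $Q(\beta)$ is represented at $\alpha\ne0$ by
$a^0_\alpha=(\beta/\lambda)^{1/2}/(\lambda-\beta)$, with a choice of the square
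root. With these choices (\ref{act}) reproduces the actions on $z$ in theorems 2,
3$'$ and 3$''$ of \cite{RS}.
\newline 2. The representatives (\ref{table}) satisfy
$[r_n,r_m]=2(m-n)r_{n+m-1}$ and $[r_n,q_m]=(2m-1)q_{n+m-1}$ without exceptions,
where $q_{-1}\in\g_+$ has $a_\infty=-2\lambda^{-3/2}$. The traditional table
\cite[theorem 5]{RS} omits $q_{-1}$, and as a result violates the Jacobi identity.
It gives $[r_2,[r_0,q_0]]=0$, but $[[r_2,r_0],q_0]+[r_0,[r_2,q_0]]=3q_0$. Thus
$q_{-1}$ is a ghost of the kind described by Olver, Sanders and Wang \cite{OSW}.
\newline 3. The entry $f$ is the same for all representatives of $\eta$. By
(\ref{recfin}) and the corollary in section 4, it is the function $f_\eta$. So the
commutator of nonlocal symmetries is unambiguous modulo the components of $Q,S,T$,
and the quotient is the Lie algebra of rational vector fields.
\newline 4. Formula (\ref{act}) is a version, with many points, of the familiar
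dressing action of loop algebras \cite{SW} and of vector fields in the spectral
parameter \cite{OS,FS}. The main content of theorem 6 is that this construction
gives every extended symmetry exactly once.

\section{Concluding remarks}

The search for nonlocal symmetries of KdV involving finitely many nonlocal
variables is now complete. Other coverings exist, for example the one with the
logarithm of the tau function as a variable, but they yield no symmetries beyond
the components of $Q,R,S,T$. We have worked locally and in the analytic category,
and have not considered infinite superpositions, such as integrals of $Q,R,S,T$
over the spectral parameter.

Generating symmetries have been found for a number of other equations
\cite{Ra,RS2}. In \cite{Ra} there are 4 for each equation with a second order Lax
pair, and 9 for each equation with a third order Lax pair. The proof of theorem 2
works for any evolution equation, but theorems 4 and 5 use the specific form of
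$\Lambda$. We expect that for a Drinfeld-Sokolov equation associated with a simple
Lie algebra of dimension $d$ there is a complete set of $d+1$ generating
symmetries, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{Adler} V.~E. Adler, 3D-consistency of negative flows, arXiv:2407.09813.

\bibitem{BBKM} H.~Baran, P.~Blaschke, I.~S. Krasil'shchik and M.~Marvan, On
symmetries of the Gibbons-Tsarev equation, arXiv:1811.08199.

\bibitem{FS} D.~Fioravanti and M.~Stanishkov, Non-local Virasoro symmetries in
the mKdV hierarchy, arXiv:hep-th/9810046.

\bibitem{Fuchs} B.~Fuchssteiner, Application of hereditary symmetries to
nonlinear evolution equations, {\em Nonlinear Anal.} 3 (1979), 849--862.

\bibitem{GD} I.~M. Gel'fand and L.~A. Dikii, Asymptotic behaviour of the
resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries
equations, {\em Russian Math. Surveys} 30:5 (1975), 77--113.

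\bibitem{Guthrie} G.~A. Guthrie, More non-local symmetries of the KdV equation,
{\em J. Phys. A} 26 (1993), L905--L908.

\bibitem{GH} G.~A. Guthrie and M.~S. Hickman, Nonlocal symmetries of the KdV
equation, {\em J. Math. Phys.} 34 (1993), 193--205.

\bibitem{HKP} I.~T. Habibullin, A.~R. Khakimova and M.~N. Poptsova, On a method
for constructing the Lax pairs for nonlinear integrable equations,
arXiv:1506.02563.

\bibitem{IS} N.~Kh. Ibragimov and A.~B. Shabat, Evolutionary equations with
nontrivial Lie-B\"acklund group, {\em Funct. Anal. Appl.} 14 (1980), 19--28.

\bibitem{Ig} S.~Igonin, Coverings and fundamental algebras for partial
differential equations, arXiv:nlin/0301042.

\bibitem{Khor} N.~G. Khor'kova, Conservation laws and nonlocal symmetries,
{\em Math. Notes} 44 (1988), 562--568.

\bibitem{Kolchin} E.~R. Kolchin, Constrained extensions of differential fields,
{\em Adv. Math.} 12 (1974), 141--170.

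\bibitem{KV} I.~S. Krasil'shchik and A.~M. Vinogradov, Nonlocal trends in the
geometry of differential equations: symmetries, conservation laws, and B\"acklund
transformations, {\em Acta Appl. Math.} 15 (1989), 161--209.

\bibitem{Lou} S.~Y. Lou, Symmetries of the KdV equation and four hierarchies of
the integrodifferential KdV equations, {\em J. Math. Phys.} 35 (1994), 2390--2396.

\bibitem{MN} A.~Ya. Maltsev and S.~P. Novikov, On the local systems Hamiltonian
in the weakly non-local Poisson brackets, {\em Physica D} 156 (2001), 53--80.

\bibitem{Olver} P.~J. Olver, Evolution equations possessing infinitely many
symmetries, {\em J. Math. Phys.} 18 (1977), 1212--1215.

\bibitem{OSW} P.~J. Olver, J.~A. Sanders and J.~P. Wang, Ghost symmetries,
{\em J. Nonlinear Math. Phys.} 9, suppl.~1 (2002), 164--172.

\bibitem{OS} A.~Yu. Orlov and E.~I. Schulman, Additional symmetries for
integrable equations and conformal algebra representation,
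{\em Lett. Math. Phys.} 12 (1986), 171--179.

\bibitem{Ostr} A.~Ostrowski, Sur les relations alg\'ebriques entre les
int\'egrales ind\'efinies, {\em Acta Math.} 78 (1946), 315--318.

\bibitem{Ra} A.~G. Rasin, Computation of generating symmetries, arXiv:2202.02642.

\bibitem{RS} A.~G. Rasin and J.~Schiff, Four symmetries of the KdV equation,
arXiv:2108.01550.

\bibitem{RS2} A.~G. Rasin and J.~Schiff, Symmetry structure of integrable
hyperbolic third order equations, arXiv:2306.06988.

\bibitem{SW} G.~Segal and G.~Wilson, Loop groups and equations of KdV type,
{\em Publ. Math. IH\'ES} 61 (1985), 5--65.

\bibitem{Zhang} Z.-Y. Zhang, An upper order bound of the invariant manifold in
Lax pairs of a nonlinear evolution partial differential equation,
arXiv:1811.05128.

\end{thebibliography}

\end{document}
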